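\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\Zd}{{{\mathbb Z}^d}}

\begin{document}

\title[]{Sums of Laplace eigenvalues --- spectral gaps in place of averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Laugesen--Siudeja bound for the sum of the first $n$ Laplace eigenvalues on a linear image of a domain with irreducible symmetry group. The bound is obtained for every $n$, in every dimension, under Dirichlet, Neumann and Robin conditions, and on flat tori.

No averaging over the group is performed. When the $n$th eigenvalue is followed by a gap, a single set of trial functions suffices. The other values of $n$ follow because the eigenvalues are listed in increasing order.
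\end{abstract}

\maketitle

\section{\bf Introduction}

In this paper we simplify the proof of a theorem of Laugesen and Siudeja \cite[Theorem 3.1]{LS11}. They showed that if a domain $D \subset \Rd$ has irreducible symmetry group, then
\begin{equation} \label{introeq}
(\lambda_1+\dots+\lambda_n)\big|_{T(D)} \leq \frac{1}{d}\lVert T^{-1}\rVert_{HS}^2 \, (\lambda_1+\dots+\lambda_n)\big|_D
\end{equation}
for all $n$ and all invertible matrices $T$. Their extremal results for simplexes, parallelepipeds and ellipsoids all flow from this inequality.

The case of the Dirichlet fundamental tone in the plane is due to P\'olya \cite{P52,PS53}, whose argument rests on the ground state sharing the symmetries of $D$. Higher eigenfunctions generally do not share them. Laugesen and Siudeja \cite{LS11plane,LS11} overcame this obstacle by building one set of trial functions for each symmetry, integrating the resulting bounds against Haar measure, and evaluating the integral with a tight frame identity. Averaging is also the method of the later work on magnetic fields \cite{LLR12}, starlike domains \cite{LS14} and Fourier multipliers \cite{S14}.

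We observe that the obstacle can be avoided. If $\lambda_n(D)<\lambda_{n+1}(D)$, then the \emph{span} of the first $n$ eigenfunctions is symmetric, and that is all P\'olya's argument needs. No other index has to be examined, because a first failure of \eqref{introeq} would persist up to the next gap. These two remarks make up the proof. Compactness of the group, Haar measure and tight frames all drop out. The Robin case, for which \cite{LS11} uses a singular value decomposition, determinant identities and a second averaging, requires just one more quadratic form and Cauchy--Schwarz.

\smallskip
The ingredients have a long history. Lemma~\ref{schur} below is the form of Schur's Lemma that also underlies the tight frame identity in \cite{LS11}, and our trial functions are the usual linear transplants. The symmetry of a sum of squares over a complete eigenspace is Uns\"old's theorem on closed atomic shells \cite{U27}, and its version for gradients is the basis of Takahashi's minimal immersions of isotropy irreducible spaces \cite{T66}. In a similar spirit, P\'olya and Schiffer \cite{PS53} treated the double eigenvalues of the disk in pairs when estimating reciprocal sums by conformal transplantation. Recently Faifman and Polterovich \cite[\S2.5]{FP26} applied Schur's Lemma to the energy of the ground state, on their way to a lower bound for $\lambda_1\big(T(D)\big)$. What we contribute is the reduction of \eqref{introeq} to spectral gaps, and the resulting proof. The inequalities themselves all belong to \cite{LS11}.

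\section{\bf Assumptions and notation}

\subsection*{Eigenvalues}
Throughout, $D$ is a bounded domain in $\Rd$, $d \geq 2$, and functions are real valued. The Dirichlet, Neumann and Robin eigenvalues of $-\Delta$ are written $\lambda_j$, $\mu_j$ and $\rho_j$, for $j \geq 1$. They are listed in increasing order with multiplicity, and tend to infinity. For the Neumann and Robin problems $\partial D$ is assumed Lipschitz, with outward unit normal $\nu$. The Robin condition is $\partial u/\partial \nu+\sigma u=0$, with $\sigma>0$.

The Rayleigh quotient on a domain $\Omega$ is
\[
R[v]=\frac{\int_\Omega |\nabla v|^2\,dx+\sigma\int_{\partial\Omega} v^2\,dS}{\int_\Omega v^2\,dx},
\]
with the boundary term omitted in the Dirichlet and Neumann cases. Trial functions are the nonzero elements of $H^1_0(\Omega)$ in the Dirichlet case, and of $H^1(\Omega)$ otherwise. We rely on the classical \textbf{Rayleigh--Poincar\'e Principle} \cite[p.~98]{B80}: the sum of the first $n$ eigenvalues is at most $R[v_1]+\dots+R[v_n]$ whenever the trial functions $v_j$ are mutually orthogonal in $L^2(\Omega)$.

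\subsection*{Geometric quantities}
We write $V$ for volume, and $I(\Omega)=\int_\Omega |x-\overline{x}|^2\,dx$ for the second moment about the centroid $\overline{x}$. Given an invertible $d\times d$ matrix $T$, let $T^{-\dagger}$ be its inverse transpose, and put
\[
y_i=T^{-1}e_i, \qquad c=\frac{1}{d}\lVert T^{-1}\rVert_{HS}^2=\frac{1}{d}\sum_{i=1}^d |y_i|^2 ,
\]
where $e_1,\dots,e_d$ is the standard basis. Directional derivatives are written $\partial_y u=y\cdot\nabla u$.

\subsection*{Symmetries}
The \emph{symmetry group} of $D$ consists of the orthogonal matrices $U$ with $U(D)=D$. A group of orthogonal matrices is \emph{irreducible} if it leaves no subspace invariant other than $\{0\}$ and $\Rd$.

\section{\bf Sharp upper bounds on eigenvalue sums}

The following results of Laugesen and Siudeja \cite[\S3]{LS11} are proved in Section~\ref{proofs}.

\subsection*{Dirichlet and Neumann boundary conditions}

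\begin{theorem} \label{DN}
Let $D$ have irreducible symmetry group, let $T$ be invertible, and let $n\geq 1$. Then
\begin{equation} \label{DNeq}
\sum_{j=1}^n \lambda_j\big(T(D)\big) \leq \frac{1}{d}\lVert T^{-1}\rVert_{HS}^2 \sum_{j=1}^n \lambda_j(D),
\end{equation}
and likewise with $\mu_j$ in place of $\lambda_j$. Scalar multiples of orthogonal matrices give equality.
\end{theorem}

For a diagonal matrix with entries $t_1,\dots,t_d$, the constant is the mean of the numbers $t_i^{-2}$. In general it can be expressed through volume and second moment.

\begin{corollary} \label{geometric}
Let $D$ have irreducible symmetry group. For instance, $D$ may be a regular simplex, hypercube or ball centered at the origin. Then for each $n\geq1$, the identity matrix maximizes
\begin{equation} \label{product}
\left.(\lambda_1+\dots+\lambda_n)V^{2/d}\right|_{T(D)} \left.\frac{V^{1+2/d}}{I}\right|_{T^{-\dagger}(D)}
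\end{equation}
over all invertible $T$. One may replace $\lambda_j$ by $\mu_j$, and $T^{-\dagger}(D)$ by $T^{-1}(D)$.
\end{corollary}

\subsubsection*{Example: The role of the gap}
Let $D$ be the square $(-\pi/2,\pi/2)^2$, and let $T$ be diagonal with $t_1^{-2}=3/4$ and $t_2^{-2}=5/4$, so that $c=1$. The Dirichlet spectra begin
\[
2,\ 5,\ 5,\ 8 \quad\text{on $D$}, \qquad\qquad 2,\ \tfrac{17}{4},\ \tfrac{23}{4},\ 8 \quad\text{on $T(D)$}.
\]
At the gap $n=3$, transplanting the eigenfunctions of $D$ gives the desired bound $12$. At $n=2$ it need not give the desired bound $7$: choosing $\cos x_1\sin 2x_2$ as the second eigenfunction yields only $2+\frac{23}{4}$. But the bound for $n=2$ is forced by those for $n=1$ and $n=3$. If it failed, then the second eigenvalue of $T(D)$ would exceed $5$, hence so would the third, and the sum of all three would exceed $12$.

\subsection*{Robin boundary condition}

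\begin{theorem} \label{robin}
With $D$, $T$ and $n$ as in Theorem~\ref{DN}, and $c=\lVert T^{-1}\rVert_{HS}^2/d$,
\[
\sum_{j=1}^n \rho_j\big(T(D);\sigma\sqrt{c}\,\big) \leq c\sum_{j=1}^n \rho_j(D;\sigma) ,
\]
where the second argument denotes the Robin parameter. Scalar multiples of orthogonal matrices give equality.
\end{theorem}

\begin{corollary} \label{robincor}
Fix $\sigma$, and let $D$ have irreducible symmetry group. Among matrices with $|\det T|=1$, the orthogonal ones maximize \eqref{product} with $\rho_j$ in place of $\lambda_j$.
\end{corollary}

\subsection*{Flat torus}
Let $0=\tau_1<\tau_2\leq\cdots$ be the eigenvalues of $-\Delta$ on $\Rd/T\Zd$.

\begin{proposition} \label{torus}
For each $n\geq2$, scalar multiples of orthogonal matrices maximize $(\tau_2+\dots+\tau_n)/\lVert T^{-1}\rVert_{HS}^2$ over all invertible $T$.
\end{proposition}

\section{\bf Open problem --- isotropy without symmetry}

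Call a domain \emph{spectrally isotropic} if the total energy $\sum_j\int_D(\partial_y u_j)^2\,dx$ of an orthonormal basis of each Dirichlet eigenspace is the same in every unit direction $y$. Our proof of \eqref{DNeq} uses symmetry only to secure this property, and so the inequality holds on every spectrally isotropic domain. On a flat torus the corresponding property says that each layer of the dual lattice is a spherical $2$-design. Such lattices were studied by Coulangeon and Lazzarini \cite{CL14}. For domains we do not know the answer to the following question.

\begin{problem}
Must a spectrally isotropic convex domain, centered at the origin, have irreducible symmetry group?
\end{problem}

\section{\bf Proofs} \label{proofs}

\subsection*{Invariant quadratic forms}

\begin{lemma}[Schur] \label{schur}
A quadratic form $q$ on $\Rd$ that is invariant under an irreducible group is a multiple of $|y|^2$. In particular,
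\[
\sum_{i=1}^d q(y_i)=c\sum_{i=1}^d q(e_i).
\]
\end{lemma}

\begin{proof}
Let $\alpha$ be the smallest eigenvalue of $q$. Its eigenspace $\{y : q(y)=\alpha|y|^2\}$ is nonzero and invariant, and so it is all of $\Rd$. Both sides of the identity then equal $\alpha c d$.
\end{proof}

\subsection*{Proof of Theorem~\ref{DN}}
Write $E=T(D)$. The argument applies word for word to the Neumann eigenvalues.

\smallskip
\emph{Step 1: at a gap.} Suppose $\lambda_n(D)<\lambda_{n+1}(D)$. Take orthonormal eigenfunctions $u_1,\dots,u_n$ for the first $n$ eigenvalues of $D$, and let
\[
q(y)=\sum_{j=1}^n\int_D(\partial_y u_j)^2\,dx .
\]
Thanks to the gap, the $u_j$ span a sum of complete eigenspaces. Hence for any symmetry $U$, the functions $u_j\circ U$ form another orthonormal basis of the same space. An orthogonal change of basis does not alter the sum of squares defining $q$, and $\partial_y(u_j\circ U)=(\partial_{Uy}u_j)\circ U$. Thus $q(y)=q(Uy)$.

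The trial functions $v_j=u_j\circ T^{-1}$ are orthogonal on $E$, and $\partial_{e_i}v_j=(\partial_{y_i}u_j)\circ T^{-1}$. The factor $|\det T|$ cancels from their Rayleigh quotients, so that by Lemma~\ref{schur},
\begin{equation} \label{chain}
\sum_{j=1}^n\lambda_j(E)\leq\sum_{j=1}^n R[v_j]=\sum_{i=1}^d q(y_i)=c\sum_{i=1}^d q(e_i)=c\sum_{j=1}^n\lambda_j(D).
\end{equation}

\emph{Step 2: between gaps.} Suppose \eqref{DNeq} fails, and let $n$ be the first index at which it does. Then $\lambda_n(E)>c\lambda_n(D)$. Let $N$ be the last index with $\lambda_N(D)=\lambda_n(D)$. For $n\leq j\leq N$ we have
\[
\lambda_j(E)\geq\lambda_n(E)>c\lambda_n(D)=c\lambda_j(D).
\]
Hence \eqref{DNeq} still fails at $N$, contradicting Step 1.

\smallskip
Finally, if $T$ is $r$ times an orthogonal matrix, then $c=r^{-2}$ and $\lambda_j(E)=r^{-2}\lambda_j(D)$, and so equality holds. \qed

\subsection*{Proof of Corollary~\ref{geometric}}
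The centroid of $D$ is fixed by every symmetry. It must be the origin, since otherwise it would span an invariant line. Applying Lemma~\ref{schur} to the invariant form $y\mapsto\int_D(x\cdot y)^2\,dx$ gives
\[
|\det T|\; I\big(T^{-\dagger}(D)\big)=\int_D|T^{-\dagger}x|^2\,dx=\sum_{i=1}^d\int_D(x\cdot y_i)^2\,dx=c\,I(D).
\]
The powers of $|\det T|$ in \eqref{product} therefore cancel, leaving
\begin{equation} \label{reduced}
\frac{V(D)^{1+4/d}}{I(D)}\cdot\frac{1}{c}\sum_{j=1}^n\lambda_j\big(T(D)\big).
\end{equation}
Now apply Theorem~\ref{DN}. The domain $T^{-1}(D)$ gives the same expression, because transposing $T$ changes neither $c$ nor the determinant.

The group of the ball is clearly irreducible. The hypercube has reflection symmetries with normals $e_i$, and the regular simplex has reflection symmetries with normals along its edges. In each case these normals span $\Rd$, and the group permutes them transitively up to sign. If an invariant subspace contains $x\neq0$, then some reflection moves $x$, and the difference between $x$ and its image is a nonzero multiple of a normal. The subspace thus contains every normal, and so equals $\Rd$. \qed

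\subsection*{Proof of Theorem~\ref{robin}}
Step 2 above used only that the two sequences increase and tend to infinity. So we may assume $\rho_n(D;\sigma)<\rho_{n+1}(D;\sigma)$. Define $u_j$, $v_j$ and $q$ as in Step 1, using Robin eigenfunctions. As in \eqref{chain}, the gradient terms contribute $c\sum_j\int_D|\nabla u_j|^2\,dx$ to $\sum_j R[v_j]$.

For the boundary terms, recall that $T$ multiplies surface area on $\partial D$ by $|\det T|\,|T^{-\dagger}\nu|$. (Indeed, take a unit cube with one edge equal to $\nu$. Its image has volume $|\det T|$, and has height $T\nu\cdot T^{-\dagger}\nu/|T^{-\dagger}\nu|=1/|T^{-\dagger}\nu|$ above the image of the tangential face.) Thus with $f=\sum_{j=1}^n u_j^2$, the boundary terms contribute
\[
\sigma\sqrt{c}\int_{\partial D}|T^{-\dagger}\nu|\,f\,dS .
\]
The change of basis in Step 1 shows $f\circ U=f$ for every symmetry $U$, and $\nu(Ux)=U\nu(x)$ almost everywhere on $\partial D$. Hence the form $y\mapsto\int_{\partial D}(\nu\cdot y)^2f\,dS$ is invariant, and Lemma~\ref{schur} gives
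\[
\int_{\partial D}|T^{-\dagger}\nu|^2f\,dS=\sum_{i=1}^d\int_{\partial D}(\nu\cdot y_i)^2f\,dS=c\int_{\partial D}f\,dS .
\]
By Cauchy--Schwarz, the boundary contribution is at most $c\sigma\int_{\partial D}f\,dS$. Altogether,
\[
\sum_{j=1}^n R[v_j]\leq c\sum_{j=1}^n\Big(\int_D|\nabla u_j|^2\,dx+\sigma\int_{\partial D}u_j^2\,dS\Big)=c\sum_{j=1}^n\rho_j(D;\sigma),
\]
and the Rayleigh--Poincar\'e Principle finishes the inequality. The equality statement follows from rotation invariance and the scaling law $\rho_j(rD;\sigma/r)=r^{-2}\rho_j(D;\sigma)$ for $r>0$. \qed

\subsection*{Proof of Corollary~\ref{robincor}}
When $|\det T|=1$, the eigenvalues of $T^{-\dagger}T^{-1}$ have geometric mean $1$, and so their arithmetic mean $c$ is at least $1$. Robin eigenvalues increase with the parameter, and hence Theorem~\ref{robin} remains true with $\sigma$ in place of $\sigma\sqrt{c}$. Now use \eqref{reduced}, with $\rho_j$ in place of $\lambda_j$. \qed

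\subsection*{Proof of Proposition~\ref{torus}}
The symmetries of the hypercube $(-1,1)^d$ preserve $\Zd$, and so act as isometries of $D=\Rd/\Zd$. The matrix $T$ maps this torus onto $E=\Rd/T\Zd$. With periodic trial functions, the proof of Theorem~\ref{DN} applies unchanged. It gives $\sum_{j=1}^n\tau_j(E)\leq c\sum_{j=1}^n\tau_j(D)$, with equality for scalar multiples of orthogonal matrices. \qed

\end{document}
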